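# The exact effective potential of Yukawa-theory in 1+1 dimensions from equal-time 4-point functions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive matching upper and lower bounds for the exact effective potential of Yukawa-theory in 1+1 dimensions on a torus. The bounds hold for small bare coupling, uniformly in the ultraviolet cutoff and the boxsize, and include the region where the Gaussian effective potential is non-convex. The lower bound uses only the positivity of equal-time Green functions up to 4th order. With a multiplicatively renormalized coupling this determines the continuum effective potential for every value of $g_R/m$. For $g_R<m/\sqrt2$ the Gaussian result is exact and the condensation of fermion-antifermion pairs suggested by correlation dynamics does not occur. For $g_R>m/\sqrt2$ the potential is linear and the condensate diverges as a power of the cutoff.

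## 1 Introduction

The groundstate of coupled fermion and boson fields is usually computed in approximations whose error is not known. For Yukawa-theory in 1+1 dimensions the Gaussian effective potential (GEP) was obtained by Stevenson, Hajj and Reed [1]. Juchem, Cassing and Häuser [2] went beyond it by integrating the hierarchy of connected equal-time Green functions up to the 4-point-level. Their 3-point approximation breaks down where the potential becomes non-convex. Their 4-point approximation becomes unstable already at $g_R/m\approx0.4$, with a strong population of the fermionic zero mode. They argued that this effect survives the ultraviolet limit and conjectured that it signals pair condensation. More recently the spectrum has been studied numerically by Hamiltonian truncation [3].

Rigorous work has used a fixed coupling and a boson mass counterterm [4]. In that scheme the energy density is bounded from below [5]. Convergent expansions justify perturbation theory when the coupling is small compared to both renormalized masses [6, 7], and two phases exist for a pseudoscalar coupling to heavy fermions [8]. To our knowledge these results do not cover the non-convex region of the scalar model. There the boson mass is of the order of the coupling, and the effective fermion mass changes sign between the competing minima.

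In this article we determine the effective potential of the Hamiltonian of Ref. [2], including that region, with a proven error bound. Lower bounds from the positivity of equal-time Green functions are known in many-body theory [9, 10], and Hastings has related them to perturbation theory [11]. What is added here is an inequality of this type that is uniform in both cutoffs and remains accurate for two degenerate minima.

Section 2 defines the effective potential and a positive version of the 4-point approximation. In Section 3 we state the bounds and carry out the continuum limit. Section 4 summarizes the results, and the longer estimates are given in the Appendices.

## 2 Equal-time Green functions of Yukawa-theory

### 2.1 The effective potential and the positive 4-point approximation

As in Ref. [2], all fields are expanded in plane waves with $k\in(2\pi/L)\mathbb Z$ and $|k|\le\Lambda$. We write $\int_k=L^{-1}\sum_k$ for sums over these momenta. With bare masses $m,M>0$ and bare coupling $g>0$ the Hamiltonian is

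$$
H=\int_0^L\!dy\,\Big\{\tfrac12\Pi^2+\tfrac12(\partial_y\Phi)^2+\tfrac12m^2\Phi^2+\Psi^\dagger(-i\alpha\partial_y+\beta M)\Psi+g\,\Phi:\!\bar\Psi\Psi\!:_M\Big\}, \tag{1}
$$

where $\alpha$ and $\beta$ are the first and third Pauli matrices. The tadpole is subtracted according to

$$
:\!\bar\Psi\Psi\!:_M=\bar\Psi\Psi+M\,S(M),\qquad S(\sigma)=\int_k\frac1{\sqrt{k^2+\sigma^2}} . \tag{2}
$$

Let $\hat\sigma=M+g\Phi$, and let $\bar\sigma$ be its spatial average. Up to a constant and a multiple of $\bar\sigma$, the operator $H$ equals

$$
H_s=\int_0^L\!dy\,\Big\{\tfrac12\Pi^2+\tfrac12(\partial_y\Phi)^2+\frac{m^2\hat\sigma^2}{2g^2}+\Psi^\dagger(-i\alpha\partial_y+\beta\hat\sigma)\Psi\Big\}. \tag{3}
$$

We define

$$
E(\sigma)=\inf\big\{\langle H_s\rangle/L\;:\;\langle\bar\sigma\rangle=\sigma\big\}, \tag{4}
$$

where the infimum runs over states in which all Green functions exist. These include the groundstates of $H$, whose wavefunctions are Schwartz functions. Pure and mixed states give the same infimum by the Toeplitz-Hausdorff theorem. The exact effective potential, normalized to $V_{\rm eff}(0)=0$, is

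$$
V_{\rm eff}(\Phi_0)=E(M+g\Phi_0)-E(M)-\frac Mg\big(m^2-g^2S(M)\big)\Phi_0 . \tag{5}
$$

A set of equal-time Green functions up to 4th order is a linear functional $\langle\cdot\rangle$ on operator polynomials of degree at most four in the fields, with $\langle1\rangle=1$. We call it *positive* if

$$
\langle O^\dagger O\rangle\ge0\quad\text{for all polynomials $O$ of degree at most two.} \tag{6}
$$

The *positive 4-point approximation* $E_4(\sigma)$ is the infimum (4) taken over all positive sets. Every state satisfies (6), so $E_4\le E$. A truncation of the equations of motion, in contrast, does not enforce (6).

Both $E$ and $E_4$ are convex, since mixtures are admissible. Both are even, since $H_s$ is invariant under $\hat\sigma\to-\hat\sigma$, $\Pi\to-\Pi$, $\Psi\to\alpha\Psi$.

### 2.2 The renormalization scheme

The discretized GEP, denoted $V_{\rm GEP}$, is obtained from (5) by replacing $E$ with

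$$
U(\sigma)=\frac{m^2\sigma^2}{2g^2}-\int_k\sqrt{k^2+\sigma^2}. \tag{7}
$$

Following Refs. [1, 2] the coupling is renormalized multiplicatively,

$$
g_R^2=\tfrac12\,g^2S(M). \tag{8}
$$

With this normalization the continuum GEP is $(\frac12m^2-g_R^2)\Phi_0^2$, as in Ref. [2]. (The integral printed there lacks the factor $\frac12$. Taken literally it would move the critical value of $g_R/m$ from $1/\sqrt2$ to $1$. The 4-point instability lies below both values.)

For $\mu>0$ we have

$$
U'(\mu)=\frac{\mu\,m_\mu^2}{g^2},\qquad m_\mu^2:=m^2-g^2S(\mu). \tag{9}
$$

The function $m_\mu^2$ increases from $-\infty$ to $m^2$ and therefore has a unique zero $\Delta$. Thus $U$ is a double well with minima at $\pm\Delta$, and its Maxwell construction is $U(\max\{|\sigma|,\Delta\})$.

The exact energy also contains a divergent vacuum contribution. To define it, let $\mu\ge\Delta$ and

$$
\Omega_k=\sqrt{k^2+\mu^2},\quad \nu^2=m_\mu^2+g^2,\quad w_q=\sqrt{q^2+\nu^2},\quad \ell=\ln\Big(2+\frac\mu\nu\Big)+\frac1{\nu L}. \tag{10}
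$$

In loop sums we write $k'=k+q$, $\Omega=\Omega_k$ and $\Omega'=\Omega_{k'}$, and both $k$ and $k'$ are restricted by the cutoff. With

$$
A=\frac12\Big(1+\frac{kk'-\mu^2}{\Omega\Omega'}\Big),\qquad \Sigma_q(\omega)=2g^2\int_k\frac{A}{\omega+\Omega+\Omega'} \tag{11}
$$

we set

$$
V_2(\mu)=\int_qf_q,\qquad f_q=\frac{w_q}4+\frac{q^2+m^2-\Sigma_q(w_q)}{4w_q}. \tag{12}
$$

This is the boson zero-point energy plus the second order vacuum diagram.

## 3 Analytical results

### 3.1 Bounds for the effective potential

Fix $K\ge1$. We consider masses $\mu\ge\Delta$ with

$$
g\le\mu,\qquad \mu L\ge1/K,\qquad m_\mu\le K\mu . \tag{13}
$$

In this subsection and in Appendices A-C all constants depend on $K$ only.

**Theorem 1.** *There are constants $c_*,C>0$ with the following property. Let $\sigma\in\mathbb R$ and $\mu=\max\{|\sigma|,\Delta\}$. If (13) holds, $g\le c_*\mu$ and $\mu\le\Lambda$, then*

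$$
-C\frac{g^3\ell}{\nu}\;\le\;E_4(\sigma)-U(\mu)-V_2(\mu)\;\le\;E(\sigma)-U(\mu)-V_2(\mu)\;\le\;C\frac{g^3\ell}{\nu}. \tag{14}
$$

*Moreover, under (13) alone,*

$$
|V_2'(\mu)|\le Cg^2\ell/\mu . \tag{15}
$$

The error in (14) is of order $g^3$ when $m_\mu$ is comparable to $\mu$. Since $\nu\ge g$, it is at most of order $g^2\ell$ in the non-convex region. By (15) the divergence of $V_2$ drops out of the effective potential.

Let $b_k,d_k$ annihilate fermions and antifermions of mass $\mu$, and put $N=\sum_k(b_k^\dagger b_k+d_k^\dagger d_k)$.

**Theorem 2.** *Assume (13) and $g\le c_*\nu$, and let $\eta\ge0$. Every positive set of Green functions with $\langle\bar\sigma\rangle=\mu$ and $\langle H_s\rangle/L\le E(\mu)+\eta$ satisfies*

$$
\langle N\rangle/L\le C\,(g^2\ell+\eta)/\mu . \tag{16}
$$

For the proofs we write $\hat\sigma(y)=\mu+g\sum_qx_qe_q(y)$. Here $e_q$ is the normalized cosine for $q>0$, sine for $q<0$ and constant for $q=0$. Let $v_q$ be the single-particle matrix of $g\beta e_q$ in the cutoff basis, and let $p_q$ be conjugate to $x_q$. Normal ordering with respect to the mass $\mu$ gives

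$$
H_s=L\,U(\mu)+L\,U'(\mu)(\bar\sigma-\mu)+H_\mu, \tag{17}
$$

$$
H_\mu=\tfrac12\sum_q\big(p_q^2+(q^2+m^2)x_q^2\big)+\sum_k\Omega_k(b_k^\dagger b_k+d_k^\dagger d_k)+\sum_qx_q:\!\Psi^\dagger v_q\Psi\!: . \tag{18}
$$

The next two estimates are derived in Appendices B and C. Both assume (13).

**Proposition 1.** *There is a state with $\langle\bar\sigma\rangle=\mu$ and $\langle H_\mu\rangle/L\le V_2(\mu)+Cg^3\ell/\nu$.*

**Proposition 2.** *There is a constant $C_0\ge1$ such that every positive set of Green functions obeys the following bounds.*

*(a) If $C_0g/\nu\le\varepsilon\le1/8$, then*

$$
\langle H_\mu\rangle\ge L\big(V_2(\mu)-C\varepsilon g^2\ell\big)+\varepsilon\mu\langle N\rangle .
$$

*(b) If $\nu\le8C_0g$, $\;C_0g^2/\mu^2\le1/8$ and $m_\mu\ge C_0g^2/\mu$, then*

$$
\langle H_\mu\rangle\ge L\big(V_2(\mu)-Cg^2\ell\big).
$$

*Proof of Theorem 1.* The bound (15) is shown in Appendix A. We may take $\sigma\ge0$. Since $E$ is even and convex, $E(\sigma)\le E(\mu)$. The upper bound then follows from (17) and Proposition 1.

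For the lower bound, note that $m_\mu>0$ implies $\sigma=\mu$. If $\nu\ge8C_0g$ we apply part (a) with $\varepsilon=C_0g/\nu$. Otherwise $g^2\ell\le8C_0g^3\ell/\nu$, and part (b) suffices as long as $m_\mu\ge C_0g^2/\mu$.

There remains the case $m_\mu<C_0g^2/\mu$, which includes all $\sigma\le\Delta$. The modes with $|k|\le\mu$ alone give

$$
S(\mu)-S(2\mu)\ge\frac1{2\pi}\Big(\frac1{\sqrt2}-\frac12\Big).
$$

For small $c_*$ there is thus a mass $\mu_1\in(\mu,2\mu]$ with $m_{\mu_1}=C_0g^2/\mu$, and $g\le\nu\le2g$ holds between $\mu$ and $\mu_1$. Applying (17) and part (b) at $\mu_1$ we obtain

$$
E_4(\sigma)\ge U(\mu_1)-\mu_1U'(\mu_1)+V_2(\mu_1)-Cg^2\ell .
$$

By (9), $U(\mu_1)\ge U(\mu)$ and $\mu_1U'(\mu_1)\le4C_0^2g^2$. By (15), $V_2(\mu_1)\ge V_2(\mu)-Cg^2\ell$. This proves (14). ∎

*Proof of Theorem 2.* By (17) and Proposition 1, $\langle H_\mu\rangle/L\le V_2(\mu)+Cg^2\ell+\eta$. Part (a) with $\varepsilon=1/8$ now gives (16). ∎

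### 3.2 The continuum limit

We let $\Lambda\to\infty$ at fixed $m$, $M$ and $g_R>0$. The boxsize $L\ge L_0>0$ may stay fixed or grow at any rate. Since

$$
S(\sigma)=\frac1\pi\operatorname{arsinh}\frac\Lambda\sigma+O\Big(\frac1{\sigma L}\Big)\qquad(\sigma>0), \tag{19}
$$

the bare coupling behaves as $g^2\simeq2\pi g_R^2/\ln(\Lambda/M)$. It is therefore eventually small for every $g_R$. Constants may now depend on $m,M,g_R,L_0$ and on the range of fields considered.

We denote the Maxwell construction of the Gross-Neveu potential [12] by

$$
W_\Delta(\sigma)=\frac1{4\pi}\Big(\mu^2\ln\frac{\mu^2}{\Delta^2}-\mu^2+\Delta^2\Big),\qquad \mu=\max\{|\sigma|,\Delta\}. \tag{20}
$$

The condensate $\mathcal C$ is the spatial average of $\langle:\!\bar\Psi\Psi\!:_M\rangle$ in a groundstate of $H$.

**Theorem 3.** *Put $\sigma=M+g\Phi_0$ and $m_R^2=m^2-2g_R^2$.*

*(i) Let $g_R<m/\sqrt2$. For bounded $\Phi_0$,*

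$$
V_{\rm eff}(\Phi_0)=V_{\rm GEP}(\Phi_0)+O(g^3)=\big(\tfrac12m^2-g_R^2\big)\Phi_0^2+O(g^2). \tag{21}
$$

*The condensate tends to zero. A state of lowest energy at $\Phi_0=0$ has $\langle N\rangle/L=O(g^2)$. If also $L\to\infty$, then for fixed $\sigma>0$*

$$
V_{\rm eff}-V_{\rm GEP}=\frac{g^2}{8\pi^2}\int_0^\infty\frac{u\,du}{\sinh^2u}\,\ln\frac{m_R^2+4\sigma^2\sinh^2u}{m_R^2+4M^2\sinh^2u}+o(g^2). \tag{22}
$$

*(ii) Let $g_R=m/\sqrt2$. Then $V_{\rm eff}\to0$ for bounded $\Phi_0$. If also $L\to\infty$, then $V_{\rm eff}\to W_M(\sigma)$ uniformly for bounded $\sigma$.*

*(iii) Let $g_R>m/\sqrt2$. Then $\Delta$ is of the order $M(\Lambda/M)^{1-m^2/(2g_R^2)}$. For bounded $\Phi_0$,*

$$
V_{\rm eff}(\Phi_0)=\frac Mg\,(2g_R^2-m^2)\,\Phi_0+O(1/\Delta), \tag{23}
$$

*and $\mathcal C\ge m^2\Delta/g^2$ for large $\Lambda$.*

*All statements about the potential also hold in the positive 4-point approximation.*

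*Proof.* In a groundstate of $H$ the mean field $\Phi_*$ minimizes $V_{\rm eff}$. Stationarity of $\int dy\,\Pi$ gives

$$
\mathcal C=-m^2\Phi_*/g . \tag{24}
$$

(i) For $\mu$ in a compact subset of $(0,\infty)$ we have $m_\mu^2=m_R^2+O(g^2)$. Hence $\mu>\Delta$ and $\ell=O(1)$, and Theorem 1 yields

$$
V_{\rm eff}-V_{\rm GEP}=V_2(\sigma)-V_2(M)+O(g^3).
$$

For bounded $\Phi_0$ this is $O(g^3)$ by (15). For fixed $\sigma$ it is evaluated in Appendix D, which gives (22).

Furthermore $V_{\rm GEP}'(0)=0$ and $V_{\rm GEP}''=m_R^2+O(g^2)$, which completes (21). The first equality in (21) and convexity then imply $|\Phi_*|\le Cg^{3/2}$, so $\mathcal C\to0$ by (24). The bound on $N$ is Theorem 2 with $\mu=M$.

(ii) Here $\Delta=M$ and the linear term in (5) vanishes. For bounded $\sigma$ we have $g\le\nu\le Cg$, so $g^2\ell\to0$. Theorem 1 gives $V_{\rm eff}=U(\mu)-U(M)+o(1)$. The derivative $U'(\mu)=\mu\,(S(M)-S(\mu))$ is bounded and tends to $(\mu/\pi)\ln(\mu/M)$ as $L\to\infty$. Both claims follow by integration.

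(iii) The size of $\Delta$ follows from (19) and $S(\Delta)=S(M)\,m^2/(2g_R^2)$. At $\mu=\Delta$ we have $\nu=g$ and $g^2\ell=O(1)$. Theorem 1 therefore gives $E(\Delta)-E(0)\le C$, and by convexity

$$
0\le E(\sigma)-E(0)\le C|\sigma|/\Delta\qquad(|\sigma|\le\Delta).
$$

Inserted in (5) this is (23).

The value $\sigma_*=M+g\Phi_*$ minimizes $E(\sigma)+h\sigma$ with $h=M(2g_R^2-m^2)/g^2$. Comparison with $\sigma=-\Delta$, together with $E\ge E(0)$, shows $\sigma_*\le-\Delta+C/h$. For large $\Lambda$ we have $C/h\le M$, and (24) gives the bound on $\mathcal C$.

The arguments for the potential used only (14), (15), evenness and convexity. They therefore apply to $E_4$ as well. ∎

Part (i) settles the conjecture of Ref. [2] in the negative. At the couplings $g_R/m\approx0.25$ to $0.5$, where the effect was seen, the occupation of the zero mode in a fixed box is $O(1/\ln\Lambda)$. Suppose a solution of the truncated hierarchy at $\Phi_0=0$ keeps a nonzero occupation as $\Lambda\to\infty$. By Theorem 2 it either violates (6) or stays a finite amount above the minimal energy density. In neither case does it describe the groundstate.

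Theorem 1 also covers the mass renormalization of Refs. [4-7], in which the coupling stays finite. Fix $g$ and $\Delta$ with $g/\Delta$ small and put $m^2=g^2S(\Delta)$. The argument for part (ii) gives, for $|\sigma|\le K\Delta$,

$$
\limsup_{\Lambda,L\to\infty}\big|E(\sigma)-E(0)-W_\Delta(\sigma)\big|\le Cg^2\ln(\Delta/g), \tag{25}
$$

with $C$ depending only on $K$. The potential (20), known from the limit of many flavours, thus describes a single Dirac fermion up to an error that is small compared to $\Delta^2$.

## 4 Summary

We have enclosed the exact effective potential of Yukawa-theory in 1+1 dimensions between a variational bound and a bound from positive equal-time Green functions up to 4th order. The results are the following:

- The exact energy density equals the Maxwell construction of the GEP plus the term $V_2$, up to the error (14). This holds uniformly in the cutoff and the boxsize, including the non-convex region.
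- With the renormalization (8) the continuum potential is the Gaussian parabola for $g_R<m/\sqrt2$, flat at $g_R=m/\sqrt2$, and linear above. The inverted parabola of the continuum GEP is not realized.
- There is no pair condensation below $g_R=m/\sqrt2$. Above this value the condensate diverges as a power of the cutoff.
- The 4-point-level suffices for the exact continuum potential, provided positivity is imposed.

We have not evaluated the constants numerically, so the bounds make no quantitative statement about the 11 basis states used in Ref. [2]. At fixed $g>0$, equation (25) shows flatness only up to its error term and does not prove a sharp phase transition.

## Appendix A: Estimates for the momentum sums

We assume (13) and put $\rho_q=(\mu/\Omega_q)^{1/2}\le1$. Then

$$
g\le\nu\le C\mu,\qquad w_q\le C\Omega_q,\qquad \rho_q^{-2}\le Cw_q/\nu,\qquad \ln2\le\ell\le C\mu/\nu .
$$

An even function $F\ge0$ that decreases with $|k|$ obeys $\int_kF\le F(0)/L+\pi^{-1}\int_0^\infty F\,dk$. Together with $\Omega+\Omega'\ge\max\{\Omega_q,|k|\}$ this gives

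$$
\int_k(\Omega+\Omega')^{-a}\le C\Omega_q^{1-a}\quad(a=\tfrac32,2,3),\qquad
\int_q\frac{\rho_q}{w_q}\le C\ell,\qquad
\int_q\frac1{\rho_q^2w_q^3}\le\frac{C\ell}{\nu^2}. \tag{A.1}
$$

**Matrix elements.** Let $|k,\pm\rangle$ be the eigenvectors of $\alpha k+\beta\mu$. Let $P_\pm$ be the projections on positive and negative energies, and $J=P_+-P_-$. In matrix expressions $\Omega$ denotes the matrix with eigenvalues $\Omega_k$. Taking traces of the projections one finds

$$
|\langle k,\pm|\beta|k',\mp\rangle|^2=A,\qquad |\langle k,\pm|\beta|k',\pm\rangle|^2=B:=1-A .
$$

We split $v_q=v_q^o+v_q^e$. The pair creation part $v_q^o$ anticommutes with $J$, and the scattering part $v_q^e$ commutes with $J$. All weights used below are invariant under reflection of the momenta. The resulting quadratic forms in the boson modes are therefore diagonal in the real basis $e_q$.

Write $k=\Omega_k\cos\theta_k$ and $\mu=\Omega_k\sin\theta_k$ with $0<\theta_k<\pi$. Then $B=\sin^2\frac12(\theta_k+\theta_{k'})$. If $kk'>0$ this is at most $\mu^2/\Omega^2+\mu^2/\Omega'^2$, while $kk'\le0$ requires $|k|\le|q|$. Hence

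$$
\int_kB\le C\Omega_q,\qquad \int_kB\,\Omega_k^{-1/2}\le C\Omega_q^{1/2}. \tag{A.2}
$$

**Loop functions.** Define

$$
n_q(\omega)=g^2\!\int_k\frac A{(\omega+\Omega+\Omega')^2},\qquad s_q=2g^2\!\int_k\frac B{\Omega+\Omega'},\qquad G_q(\omega)=g^2S(\mu)-\Sigma_q(\omega).
$$

Then $G_q'=2n_q$, and for $\omega\ge0$

$$
n_q(\omega)\le\frac{Cg^2}{\Omega_q},\qquad s_q\le Cg^2,\qquad s_q\le G_q(\omega)\le Cg^2\Big(\frac1{\rho_q}+\frac\omega{\Omega_q}\Big). \tag{A.3}
$$

The first two bounds follow from (A.1) and (A.2). For the third we use

$$
G_q(0)-s_q=g^2\Big[S(\mu)-\int_k\frac2{\Omega+\Omega'}\Big].
$$

This is nonnegative because $2/(\Omega+\Omega')\le\frac12(1/\Omega+1/\Omega')$. To bound it from above, $\Omega'\le\Omega+|q|$ gives

$$
\frac1\Omega-\frac2{\Omega+\Omega'}\le|q|^{1/2}\,\Omega^{-3/2}.
$$

In addition $S$ contains at most $L|q|/2\pi$ terms for which $k'$ exceeds the cutoff. By the Schwarz inequality they contribute at most $C(|q|/\mu)^{1/2}$. Thus $G_q(0)\le Cg^2/\rho_q$, and integration of $G_q'=2n_q$ completes (A.3).

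**Proof of (15).** From $|\partial_\mu\theta_k|\le1/\Omega_k$ we get $|\partial_\mu A|\le\mu(\Omega^{-2}+\Omega'^{-2})$. Hence $|\partial_\mu\Sigma_q(\omega)|\le Cg^2/\Omega_q$ at fixed $\omega$. By (9) and (A.1), $0\le\partial_\mu w_q\le Cg^2/(\mu w_q)$. Differentiating (12) gives

$$
V_2'(\mu)=\int_q\Big[\frac{g^2-G_q(w_q)}{4w_q^2}+\frac{n_q(w_q)}{2w_q}\Big]\partial_\mu w_q-\int_q\frac{(\partial_\mu\Sigma_q)(w_q)}{4w_q}. \tag{A.4}
$$

By (A.1) and (A.3) the first sum is bounded in modulus by $Cg^4\ell/(\mu\nu^2)$, and the second by $Cg^2\ell/\mu$. ∎

## Appendix B: The upper bound

We rotate the Dirac sea by an amount that depends on the boson field. Transformations with such energy denominators are known for electron-phonon systems [13]. For frequencies $\omega_q=\omega_{-q}>0$ define, in the basis $|k,\pm\rangle$,

$$
(t_q)_{ij}=\frac{(v_q^o)_{ij}}{\omega_q+\Omega_i+\Omega_j},\qquad\text{so that}\qquad v_q^o=\Omega t_q+t_q\Omega+\omega_qt_q . \tag{B.1}
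$$

These matrices are Hermitian and anticommute with $J$. In this Appendix we take $\omega_q=w_q$ and put $t=\sum_qx_qt_q$.

Let $\chi(x)$ be the Slater determinant obtained from the Dirac sea by the unitary matrix $e^{-Jt}$. The trial state is $\chi(x)$ times the normalized Gaussian proportional to $\exp(-\frac12\sum_qw_qx_q^2)$. It has $\langle\bar\sigma\rangle=\mu$. We write $\mathbb E$ for the Gaussian average, with $\mathbb E\,x_q^2=1/(2w_q)$.

**Boson energy.** The first term of (18) gives

$$
\sum_q\Big[\frac{w_q}4+\frac{q^2+m^2}{4w_q}+\frac12\,\mathbb E\|\partial_q\chi\|^2\Big],\qquad \partial_q=\frac\partial{\partial x_q}.
$$

With the anti-Hermitian matrix $X=e^{Jt}\partial_qe^{-Jt}$ and the Hilbert-Schmidt norm $\|\cdot\|_2$,

$$
\|\partial_q\chi\|^2=|\operatorname{Tr}P_-X|^2+\|P_+XP_-\|_2^2 .
$$

All matrices involved commute with the antiunitary map $\psi(y)\mapsto\beta\psi(y)^*$. So $\operatorname{Tr}P_-X$ is real as well as imaginary, and vanishes. Duhamel's formula gives $\|X\|_2\le\|t_q\|_2$. Therefore

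$$
\tfrac12\|\partial_q\chi\|^2\le\tfrac14\operatorname{Tr}t_q^2. \tag{B.2}
$$

**Fermion energy.** The projection on the occupied states is $P_-+J\sin^2t-\frac12\sin2t$. Terms odd in $x$ average to zero, and matrices anticommuting with $J$ are traceless. Using (B.1), the last two terms of (18) therefore give

$$
\mathbb E\operatorname{Tr}\Omega(\sin^2t-t\sin2t)-\tfrac12\sum_qw_q\,\mathbb E\big[x_q\operatorname{Tr}t_q\sin2t\big]. \tag{B.3}
$$

In the first term we use $\sin^2\xi-\xi\sin2\xi\le-\xi^2+\frac43\xi^4$. Gaussian integration by parts turns the second term into $-\frac14\sum_q\mathbb E\operatorname{Tr}t_q\,\partial_q\sin2t$. In an eigenbasis of $t$ with eigenvalues $\xi_i$,

$$
\operatorname{Tr}t_q\,\partial_q\sin2t=\sum_{ij}|(t_q)_{ij}|^2\,\frac{\sin2\xi_i-\sin2\xi_j}{\xi_i-\xi_j}\ge2\operatorname{Tr}t_q^2-8\operatorname{Tr}t_q^2t^2,
$$

because the difference quotient is at least $2-4(\xi_i^2+\xi_j^2)$.

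The terms of second order in $t_q$ from (B.2) and (B.3) add up to

$$
-\sum_q\Big[\frac14\operatorname{Tr}t_q^2+\frac{\operatorname{Tr}\Omega t_q^2}{2w_q}\Big]=-\sum_q\frac{\Sigma_q(w_q)}{4w_q}.
$$

We arrive at

$$
\langle H_\mu\rangle\le LV_2(\mu)+\tfrac43\,\mathbb E\operatorname{Tr}\Omega t^4+2\sum_q\mathbb E\operatorname{Tr}t_q^2t^2. \tag{B.4}
$$

**Remainder.** The matrices $T_0=\mathbb E\,t^2$, $T_1=\mathbb E\,t\Omega t$ and $T_2=\sum_qt_q^2$ are diagonal in the basis $|k,\pm\rangle$. The entries of $\Omega T_0$, $T_1$ and $T_2$ are bounded by

$$
I_k=g^2\int_q\frac1{w_q(w_q+\Omega_k)}\le\frac{Cg^2\ell}{\sqrt{\mu\Omega_k}} .
$$

Here we used $w_q+\Omega_k\ge\sqrt{\Omega_q\Omega_k}$ and (A.1).

Wick's theorem gives three pairings for $\mathbb E\operatorname{Tr}\Omega t^4$. The uncrossed ones are $\operatorname{Tr}\Omega T_0^2$ and $\operatorname{Tr}T_1T_0$. The crossed one is at most $\operatorname{Tr}T_1T_0$ by the Schwarz inequality. The last sum in (B.4) equals $\operatorname{Tr}T_2T_0$. The remainder is thus at most

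$$
CL\int_k\frac{I_k^2}{\Omega_k}\le CL\,\frac{g^4\ell^2}{\mu^2}\le CL\,\frac{g^3\ell}\nu .
$$

This proves Proposition 1. ∎

## Appendix C: The lower bound

Each inequality below discards only squares $O^\dagger O$ with $O$ of degree at most two. It therefore holds for every positive set of Green functions.

We use parameters $\varepsilon$, $\kappa$ and $Q$. In the two cases of Proposition 2 they are

$$
\text{(a)}\quad \kappa=\varepsilon,\ \ Q=0;\qquad\qquad \text{(b)}\quad \varepsilon=C_0g^2/\mu^2,\ \ \kappa=\tfrac14,\ \ Q=\mu^7/g^6 .
$$

Put

$$
\kappa_q=\kappa\rho_q,\qquad \lambda_k=\varepsilon\sqrt{\mu\Omega_k},\qquad N_\lambda=\sum_k\lambda_k(b_k^\dagger b_k+d_k^\dagger d_k).
$$

We set aside $4N_\lambda$ from the free fermion energy in (18). The rest, $\tilde H_F$, has single-particle energies $\tilde\Omega=\Omega-4\lambda\ge\Omega/2$.

With frequencies $\omega_q$ to be fixed in Step 1 and $t_q$ from (B.1), we decompose

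$$
\sum_qx_qv_q=\mathcal W+\sum_q\omega_qx_qt_q+\sum_{|q|\ge Q}x_qv_q^e,\qquad
\mathcal W=\sum_qx_q(\Omega t_q+t_q\Omega)+\sum_{|q|<Q}x_qv_q^e . \tag{C.1}
$$

**Step 1: the term $\mathcal W$.** Let $Y_{ij}=\mathcal W_{ij}/(\tilde\Omega_i+\tilde\Omega_j)$ and $F^\pm=\tilde\Omega^{1/2}(P_\pm\pm Y)\Psi$. The anticommutation relations give

$$
\sum_i\big(F_i^{+\dagger}F_i^++F_i^-F_i^{-\dagger}\big)=\tilde H_F\,+:\!\Psi^\dagger\mathcal W\Psi\!:+\operatorname{Tr}\tilde\Omega Y^2. \tag{C.2}
$$

The terms $\Psi^\dagger Y\tilde\Omega Y\Psi$ have cancelled between the two squares. Related inequalities for static fields appear in Refs. [14, 15]. For a constant field and $\lambda=0$ the resulting bound is an equality at both $\hat\sigma=\mu$ and $\hat\sigma=-\mu$, which is why it can handle the double well.

The last term of (C.2) is $\frac12\sum_q\gamma_qx_q^2$, with

$$
\gamma_q=2g^2\int_k\frac1{\tilde\Omega+\tilde\Omega'}\Big[\frac{A\,(\Omega+\Omega')^2}{(\omega_q+\Omega+\Omega')^2}+\mathbf 1_{|q|<Q}\,B\Big].
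$$

We have $(\tilde\Omega+\tilde\Omega')^{-1}\le(\Omega+\Omega')^{-1}+16\varepsilon\mu^{1/2}(\Omega+\Omega')^{-3/2}$. By (A.1) there is thus a constant $C_1$ with

$$
\gamma_q\le\Sigma_q(\omega_q)-2\omega_qn_q(\omega_q)+r_q,\qquad r_q=\mathbf 1_{|q|<Q}\,s_q+C_1\varepsilon g^2\rho_q .
$$

We now choose $\omega_q=\omega_{-q}>0$ as a solution of

$$
\omega_q^2=q^2+m_\mu^2+G_q(\omega_q)+2\omega_qn_q(\omega_q)-r_q . \tag{C.3}
$$

The right side is continuous and bounded in $\omega_q$. By (A.3) it is at least $q^2+m_\mu^2-C_1\varepsilon g^2$. For large $C_0$ this exceeds $q^2$ in both cases, and it is at least $w_q^2/2$ in case (a). A solution therefore exists and satisfies

$$
\omega_q\ge|q|,\qquad\text{and in case (a)}\quad\omega_q\ge w_q/\sqrt2 . \tag{C.4}
$$

Equation (C.3) implies $q^2+m^2-\gamma_q\ge\omega_q^2$. Let $a_q$ be the annihilation operator of frequency $\omega_q$, so that $x_q=(a_q+a_q^\dagger)/\sqrt{2\omega_q}$. Let $R_q=\Psi^\dagger P_-t_qP_+\Psi$, which annihilates a pair. Then

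$$
H_\mu\ge\sum_q\omega_q\Big[\tfrac12+a_q^\dagger a_q+x_q(R_q+R_q^\dagger)\Big]+\sum_{|q|\ge Q}x_q:\!\Psi^\dagger v_q^e\Psi\!:+\,4N_\lambda . \tag{C.5}
$$

**Step 2: the pair terms.** We drop the index $q$ on $\omega$, $a$ and $R$ and complete two squares:

$$
(1-2\kappa_q)\,\omega a^\dagger a+\sqrt{\tfrac\omega2}\,(a^\dagger R^\dagger+Ra)\ge-\frac{RR^\dagger}{2(1-2\kappa_q)},
$$

$$
\kappa_q\,\omega a^\dagger a+\sqrt{\tfrac\omega2}\,(a^\dagger R+R^\dagger a)\ge-\frac{R^\dagger R}{2\kappa_q}.
$$

The commutator $[R,R^\dagger]$ equals $n_q(\omega)$ minus nonnegative forms in $b^\dagger b$ and $d^\dagger d$. Hence $RR^\dagger\le n_q(\omega)+R^\dagger R$. Since $\kappa_q\le\frac14$, adding the two inequalities yields

$$
(1-\kappa_q)\,\omega a^\dagger a+\omega x_q(R+R^\dagger)\ge-\big(\tfrac12+2\kappa_q\big)n_q(\omega)-\kappa_q^{-1}R^\dagger R. \tag{C.6}
$$

To bound the last term put $\Psi_{\pm,\tau}=e^{-\tau\Omega}P_\pm\Psi$. Then

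$$
R_q=g\int_0^\infty d\tau\,e^{-\tau\omega_q}\int_0^Ldy\;e_q(y)\,\Psi_{-,\tau}^\dagger(y)\,\beta\,\Psi_{+,\tau}(y).
$$

We use the seminorm $\|O\|^2=\langle O^\dagger O\rangle$. For operators $X,X'$ linear in the fermion fields, positivity gives $\|XX'\|^2\le\{X,X^\dagger\}\|X'\|^2$. If $X$ is a component of $\Psi_{-,\tau}^\dagger(y)$, then

$$
\{X,X^\dagger\}\le\int_ke^{-2\tau\Omega_k}\le C\mu\,e^{-\tau\mu}\Big(1+\frac1{\tau\mu}\Big).
$$

Furthermore $\int dy\,\|\Psi_{+,\tau}(y)\|^2\le e^{-2\tau\mu}\langle N\rangle$. By (C.4) we have $\omega_q+\mu\ge\Omega_q$, and so $\rho_q^{-1/2}e^{-\tau(\omega_q+\mu)}\le(\tau\mu)^{-1/4}$. Minkowski's inequality in $\tau$ and Bessel's inequality in $q$ now give

$$
\Big(\sum_q\rho_q^{-1}\|R_q\|^2\Big)^{1/2}\le\frac{Cg}{\sqrt\mu}\,\langle N\rangle^{1/2}\int_0^\infty du\;u^{-1/4}\Big(1+\frac1u\Big)^{1/2}e^{-u/2}.
$$

The integral converges. Thus $\sum_q\kappa_q^{-1}\langle R_q^\dagger R_q\rangle\le\langle N_\lambda\rangle$ provided that

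$$
\varepsilon\kappa\ge Cg^2/\mu^2. \tag{C.7}
$$

**Step 3: the scattering terms.** Let $c_i$ run over all $b_k$ and $d_k$. Then $:\!\Psi^\dagger v_q^e\Psi\!:\,=\sum_{ij}(z_q)_{ij}c_i^\dagger c_j$. The Hermitian matrix $z_q$ consists of the blocks $P_+v_qP_+$ and $-(P_-v_qP_-)^T$. The scattering term in (C.5) equals $\sum_i(c_i^\dagger\Theta_i+\Theta_i^\dagger c_i)$, where

$$
\Theta_i=\sum_{|q|\ge Q}a_q^\dagger Z_{qi},\qquad Z_{qi}=\frac1{\sqrt{2\omega_q}}\sum_j(z_q)_{ij}c_j .
$$

We complete a square and then subtract the nonnegative terms $\lambda_i^{-1}\Theta_i\Theta_i^\dagger$. This gives

$$
\sum_i(c_i^\dagger\Theta_i+\Theta_i^\dagger c_i)\ge-N_\lambda-\sum_i\lambda_i^{-1}\{\Theta_i^\dagger,\Theta_i\}.
$$

As in the anticommutator conditions of Ref. [9], the terms of highest order cancel:

$$
\{\Theta_i^\dagger,\Theta_i\}=\sum_{q,q'}a_q^\dagger a_{q'}\{Z_{qi},Z_{q'i}^\dagger\}+\sum_qZ_{qi}^\dagger Z_{qi}.
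$$

After the weighted sum over $i$ both forms are diagonal. By (A.2) the coefficient of $a_q^\dagger a_q$ is

$$
\frac{g^2}{\omega_q}\int_k\frac B{\lambda_k}\le\frac{Cg^2}{\varepsilon\rho_q\omega_q}.
$$

By Hölder's inequality with exponents $\frac32$ and $3$, the coefficient of $b_k^\dagger b_k$ and of $d_k^\dagger d_k$ is

$$
g^2\int_{|q|\ge Q}\frac B{2\omega_q\lambda_{k+q}}\le\frac{Cg^2}{\varepsilon\mu}\,\zeta,\qquad \zeta=\Big(\mu^{1/2}\int_{|q|\ge Q}\omega_q^{-3/2}\Big)^{2/3}.
$$

The scattering term is therefore at least $-2N_\lambda-\sum_q\kappa_q\omega_qa_q^\dagger a_q$, provided that

$$
\varepsilon\kappa\ge\frac{Cg^2}{\rho_q^2\omega_q^2}\quad\text{for all }|q|\ge Q,\qquad\qquad \varepsilon^2\ge\frac{Cg^2}{\mu^2}\,\zeta . \tag{C.8}
$$

We check these conditions with (C.4).

- In case (a), $(\rho_q\omega_q)^{-2}\le C/\nu^2$ and $\zeta\le C\mu/\nu$, while $\varepsilon\kappa=\varepsilon^2\ge C_0^2g^2/\nu^2$.
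- In case (b), $Q\ge\mu$ gives $(\rho_q\omega_q)^{-2}\le2/\mu^2$ and $\zeta\le C(\mu/Q)^{1/3}=Cg^2/\mu^2$, while $\varepsilon=C_0g^2/\mu^2$.

The constants $C$ in these conditions do not depend on $C_0$. Hence (C.7) and (C.8) hold in both cases once $C_0$ is large. Inserting Steps 2 and 3 into (C.5), and using $\int_q\kappa_qn_q\le C\kappa g^2$, we obtain

$$
\langle H_\mu\rangle\ge\tfrac12\sum_q\big(\omega_q-n_q(\omega_q)\big)-CL\kappa g^2+\langle N_\lambda\rangle . \tag{C.9}
$$

**Step 4: comparison with $V_2$.** From (C.3) and (A.3) we first get $\omega_q\le C\Omega_q$, and then $|\omega_q^2-w_q^2|\le Cg^2/\rho_q$. Consequently

$$
|\omega_q-w_q|\le\frac{Cg^2}{\rho_qw_q}.
$$

By (12), $f_q=\frac12w_q+(G_q(w_q)-g^2)/(4w_q)$. Combining this with (C.3) gives the identity (index $q$ suppressed)

$$
\frac{\omega-n(\omega)}2-f=\frac{-r+G(\omega)-G(w)+2n(\omega)(\omega-w)-(\omega-w)^2}{4w}.
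$$

Since $G'=2n\le Cg^2/\Omega_q\le Cg^2/w_q$, the right side is at least

$$
-\frac{r_q}{4w_q}-\frac{Cg^4}{\rho_q^2w_q^3}.
$$

Summing with (A.1) and using $N_\lambda\ge\varepsilon\mu N$, we find

$$
\frac{\langle H_\mu\rangle-\varepsilon\mu\langle N\rangle}L\ge V_2(\mu)-Cg^2\Big[\varepsilon\ell+\kappa+\frac{g^2\ell}{\nu^2}+\int_{|q|<Q}\frac1{w_q}\Big].
$$

In case (a) the last sum is absent and the bracket is at most $C\varepsilon\ell$. In case (b) the sum is at most $1/(\nu L)+\pi^{-1}\operatorname{arsinh}(Q/\nu)$. This is bounded by $C\ell$, because $\nu\le8C_0g$ gives $Q/\nu\le C(\mu/\nu)^7$. This proves Proposition 2. ∎

## Appendix D: The first correction to the GEP

Let $g_R<m/\sqrt2$ and $\Lambda,L\to\infty$. The first sum in (A.4) is $O(g^4)$. After division by $g^2$ the second sum converges to the corresponding integral with $w^2=q^2+m_R^2$, since the bounds of Appendix A control its tails uniformly.

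With $\mathcal E=\Omega+\Omega'$ we use

$$
\frac1{w(w+\mathcal E)}=\int\frac{dp_0}{2\pi}\,\frac{2\mathcal E}{(p_0^2+w^2)(p_0^2+\mathcal E^2)}
$$

and the standard subtracted polarization loop

$$
\int\frac{dk}{2\pi}\Big[\frac1\Omega-\frac{2A\mathcal E}{p_0^2+\mathcal E^2}\Big]=\frac{u\coth u}\pi,\qquad p^2=p_0^2+q^2=4\mu^2\sinh^2u .
$$

The left side is the Euclidean fermion loop after its frequency integration. It depends only on $p^2$ and is elementary at $q=0$.

At fixed $p$ we have $\mu\,\partial_\mu(u\coth u)=-1+u/(\sinh u\cosh u)$. Moreover $\int\frac{dk}{2\pi}\,\partial_\mu\Omega^{-1}=-1/(\pi\mu)$. It follows that

$$
\lim\frac{V_2'(\mu)}{g^2}=\frac1{2\pi\mu}\int\frac{d^2p}{(2\pi)^2}\,\frac1{p^2+m_R^2}\,\frac u{\sinh u\cosh u}=\frac\mu{\pi^2}\int_0^\infty\frac{u\,du}{m_R^2+4\mu^2\sinh^2u}.
$$

By (15) and dominated convergence this may be integrated over $\mu$ from $M$ to $\sigma$, which gives (22). ∎
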